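\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\HT}{\textsf{HT}}
\newcommand{\CMF}{\textsf{CMF}}
\newcommand{\CF}{\textsf{CF}}
\newcommand{\CFp}{\textsf{CF}$^+$}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
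\DeclareMathOperator{\dv}{div}

\title{\bf Necessary and sufficient conditions for global exponential
synchronization of nonlinear systems with bounded free motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which identical input-affine systems with ultimately bounded free
motion can be globally exponentially synchronized by a distributed state
feedback. For any number of agents and any strongly connected graph, this is
possible if and only if a single agent admits a control matrix function and has
no two disjoint nonempty closed control-invariant sets. No integrability,
Killing or minimum-phase property is needed, and the inputs may be bounded. All
other directed graphs are classified as well. The control law is smooth near the
synchronization manifold, and elsewhere it is a discontinuous function of
sampled states. Discontinuities cannot be avoided in general, but under the same
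conditions a smooth static law synchronizes the network from almost every
initial state. For agents that are not multistable, local synchronizability
implies global synchronizability with arbitrarily small inputs.
\end{abstract}

\section{Introduction}

A basic task of networked control is to bring identical systems onto a common
trajectory when each of them reads the states of only a few others. It arises
for coupled oscillators, power converters and teams of vehicles. Before
designing a controller, one would like to know whether the task can be done at
all.

For linear agents this is well understood (see \cite{SS,WSA} and their
references). It suffices that one agent be stabilizable and that the graph have
a spanning tree. The number of agents plays no role.

For nonlinear agents, sufficient conditions have been derived from passivity
\cite{PN}, from output regulation \cite{IMC} and from contraction metrics. The
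last approach is the closest to ours. It is shown in \cite{AJP,AJT} that local
exponential synchronization requires a \emph{control matrix function} (\CMF).
This is a Riemannian metric in which the free flow contracts the directions
orthogonal to the control (see also \cite{MS}). In \cite{AJT}, a stronger
inequality and an integrability condition give local synchronization, and a
global result is obtained when the metric and the control vector field are
constant. That paper asks for a necessary and sufficient condition, and leaves
open the global problem for more than two general nonlinear agents. Global
results for nonconstant metrics were later proved for graphs with a leader
\cite{GZAAC} and for undirected graphs \cite{CAA}. Both assume integrability and
a Killing property of the control vector field. To our knowledge, no necessary
and sufficient condition for the global problem is available.

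We give such a condition for all agents whose free motion is ultimately bounded,
a class which contains the van der Pol, FitzHugh--Nagumo and Lorenz oscillators.
On a strongly connected graph, global exponential synchronization is possible if
and only if a \CMF{} exists and the agent is \emph{confluent}, meaning that any
two nonempty closed control-invariant sets intersect (Theorem~\ref{th:global}).
Both properties concern one agent. In particular, if a centralized open-loop
controller can synchronize two agents, then a distributed feedback can
synchronize any number of them on any connected undirected graph
(Corollary~\ref{cor:two}). For the other graphs with a spanning tree, confluence
is replaced by a stronger property, which is again necessary and sufficient.

Three observations lead to this result. First, a \CMF{} lets an agent follow a
free trajectory that is run slightly too fast, so any time lag can be recovered.
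Second, a \CMF{} forces every closed control-invariant set to attract the nearby
free trajectories, so the smallest such set is a trap. Third, an agent that
cannot reach its neighbor can move into this trap, and the others can join it
when they see it there.

The result does not contain those of \cite{GZAAC,CAA}, which allow unbounded
free motion and give explicit diffusive couplings with a uniform overshoot. Our
law uses a spanning tree and finitely many precomputed open-loop controls, and
its overshoot depends on the size of the initial state. On the other hand, no
condition that produces a smooth global law can be necessary
(Example~\ref{ex:circle}).

Several tools are borrowed. Minimal invariant sets and their link with chains
and shadowing belong to the theory of control sets \cite{CK,Kaw}, and locking
two chaotic orbits by small controls goes back to \cite{LG}.
Proposition~\ref{prop:cmf} is in the spirit of \cite{JN}; its proof combines a
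weak observability inequality, as in \cite{TWX}, with a weighted Gramian, as in
\cite{Kom}. The sampled feedback adapts \cite{CLSS,AB}. The smooth feedback uses
the density functions of \cite{Ran} and the averaging of open-loop controls
found, for instance, in \cite{Ela}; see \cite{Rif} for the driftless case.

Section~\ref{sec:def} states the problem. Necessary conditions are derived in
Section~\ref{sec:nec}, and Section~\ref{sec:suf} states their sufficiency. The
global control law is built in Section~\ref{sec:con}, which ends with examples.

\smallskip\noindent{\bf Notation.} Smooth means $C^\infty$, and null means of
Lebesgue measure zero. The flow of $\dot z=f(z)$ is $Z(z,t)$, the $\omega$-limit
set of $z$ is $\omega(z)$, and $A=\partial f/\partial z$. For a scalar function
$w$ we write $L_fw=\frac{\partial w}{\partial z}f$. For a symmetric matrix
function $P$, $\mathfrak d_fP$ is its derivative along the flow and
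$L_fP=\mathfrak d_fP+PA+A^\top P$.

\section{Problem definition}\label{sec:def}

\subsection{Agents and communication graph}

Consider $N\ge2$ agents
\begin{equation}\label{eq:sys}
\dot x_i=f(x_i)+g(x_i)u_i,\qquad x_i\in\RR^n,\quad u_i\in\RR^m,
\end{equation}
with $f$ and $g$ smooth. A bound $\bar u\in(0,\infty]$ is fixed. An input is
\emph{admissible} if it is measurable and $\sup_t|u_i(t)|<\bar u$. Solutions
with zero input are called \emph{free}.

\begin{assumption}\label{as:bound}
There exist a proper $C^1$ function $V:\RR^n\to[0,\infty)$ and $c_0>0$ such that
$L_fV<0$ on $\{V\ge c_0\}$.
\end{assumption}

This assumption is in force throughout, except in Example~\ref{ex:unb}. Every
free trajectory enters the compact set $\cB=\{V\le c_0\}$ and stays there.

Let $x=(x_1,\dots,x_N)$, let $\cD=\{x_1=\dots=x_N\}$, and let $|x|_\cD$ be the
distance to $\cD$. In the directed graph $\cG$, the set $\cN_i$ consists of the
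agents whose states are read by agent $i$. The graph is \emph{rooted} if
information can flow from some node, a root, to all others. It is
\emph{strongly connected} if every node is a root. This is the case for a
connected undirected graph. In a rooted graph we number the nodes so that $1$ is
a root and each $i\ge2$ has a \emph{parent} $p(i)\in\cN_i$ with $p(i)<i$.

\subsection{Synchronization problems}

\begin{definition}\label{def:law}
A \emph{smooth distributed law} is a family of smooth maps $u_i=\phi_i(x)$ that
vanish on $\cD$, where $\phi_i$ depends only on $x_i$ and on $x_j$,
$j\in\cN_i$.

A \emph{sampled distributed law} is a family of maps $\psi_i(x,\hat x)$, smooth
in $x$, that depend only on these same components of $x$ and $\hat x$. It must
coincide with a smooth distributed law $\phi_i(x)$ whenever $\hat x$ lies in
some fixed open neighborhood of $\cD$. It is applied as
\[
u_i(t)=\psi_i\big(x(t),x(t^i_l)\big),\qquad t^i_l\le t<t^i_{l+1},
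\]
where the instants $0=t^i_0<t^i_1<\cdots$ tend to infinity and are at most $h$
apart.
\end{definition}

Smooth laws are special sampled laws. In general, sampling gives a meaning to
the discontinuous static feedback $\psi_i(x,x)$, as in \cite{CLSS}. The agents
exchange only their states and need no common clock. Let $X(x,t)$ be the
closed-loop solution starting at $x$.

\begin{definition}\label{def:prob}
A law solves the \emph{global} problem if there exist $h,\lambda>0$ with the
following property. For every compact $K\subset\RR^{nN}$ there is $k$ such that,
for all $x\in K$ and all sampling instants, the inputs are admissible and
\begin{equation}\label{eq:est}
|X(x,t)|\le k,\qquad |X(x,t)|_\cD\le k\,e^{-\lambda t}|x|_\cD
\qquad\forall t\ge0 .
\end{equation}
It solves the \emph{local} problem if this holds for those $x\in K$ with
$|x|_\cD\le r_K$, for some $r_K>0$. A smooth law solves the \emph{almost global}
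problem if it solves the local one and the property holds for all compact
subsets $K$ of an open set with null complement.
\end{definition}

To compare these laws with arbitrary controllers, we use a much weaker notion.

\begin{definition}\label{def:ol}
The $N$ agents are \emph{open-loop synchronizable} if the following hold.
\begin{itemize}
\item[(O1)] From every initial state, some admissible inputs give a bounded
solution with $|x(t)|_\cD\to0$.
\item[(O2)] For each $z\in\RR^n$ there are $k,\lambda>0$ such that, from every
$x(0)$ close enough to $(z,\dots,z)$, some admissible inputs give
$|x(t)|_\cD+|u(t)|\le ke^{-\lambda t}|x(0)|_\cD$ for all $t\ge0$.
\end{itemize}
\end{definition}

\section{Necessary conditions}\label{sec:nec}

\subsection{Infinitesimal and global properties of one agent}

The first two properties concern the linearization along free trajectories. The
second is the condition of \cite{AJT}, stated on compact sets.

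\begin{itemize}
\item[\HT] {\bf Hautus test.} For every $z\in\RR^n$, the only bounded solution
on $[0,\infty)$ of
\begin{equation}\label{eq:adj}
\dot\pi=-A(Z(z,t))^\top\pi
\end{equation}
with $g(Z(z,t))^\top\pi(t)=0$ for all $t\ge0$ is $\pi=0$.
\item[\CMF] {\bf Control matrix function.} For every compact set $K$ that is
forward invariant for the free flow, there is a $C^1$ function $P$ with
symmetric positive definite values such that $v^\top L_fP(z)v<0$ whenever
$z\in K$, $v\ne0$ and $v^\top P(z)g(z)=0$.
\end{itemize}

\begin{proposition}\label{prop:cmf}
Properties \HT{} and \CMF{} are equivalent. If they hold then, for each $K$ as
above, there are $\rho>0$ and a smooth symmetric positive definite $P$ on
$\RR^n$ with
\begin{equation}\label{eq:ric}
L_fP-\rho\,Pgg^\top P<0\quad\text{on }K .
\end{equation}
\end{proposition}

The proof, which gives a formula for $P$, is in Appendix~\ref{app:cmf}.

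\begin{remark}\label{rem:ht}
Property \HT{} can be checked without finding a metric. Differentiating
$g^\top\pi=0$ shows that $\pi$ annihilates all brackets $\mathrm{ad}_f^lg_j$. So
\HT{} holds if every free trajectory meets a point where these span $\RR^n$.
Moreover, it suffices to test points of $\omega$-limit sets. Indeed, if $\pi$
violates \HT, choose $t_l\ge l$ with
$|\pi(t_l)|\ge\frac12\sup_{t\ge l}|\pi(t)|$. A subsequence of
$\pi(t_l+\cdot)/|\pi(t_l)|$ converges to a violation along a trajectory in
$\omega(z)$.
\end{remark}

A set is \emph{control-invariant} if no admissible input drives an agent out of
it. Let $\cR(y)$ be the set of points reachable from $y$ with admissible inputs.
By continuous dependence on the initial state, $\overline{\cR(y)}$ is
control-invariant. Hence so is the closed, possibly empty, set
\[
\cC=\bigcap_{y\in\RR^n}\overline{\cR(y)},
\]
which we call the \emph{core}.

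\begin{itemize}
\item[\CF] {\bf Confluence.} Any two nonempty closed control-invariant sets
intersect.
\item[\CFp] {\bf Strong confluence.} $\omega(z)\subset\cC$ for every
$z\in\RR^n$.
\end{itemize}

Property \CF{} is equivalent to $\cC\ne\emptyset$. Indeed, every nonempty closed
control-invariant set contains $\cC$ and meets $\cB$. Under \CF, finite
intersections of such sets are again such sets, so $\cC\cap\cB\neq\emptyset$ by
compactness. In particular, \CFp{} implies \CF.

\subsection{Necessity of \HT{} and of confluence}

\begin{theorem}\label{th:nec}
Let $N\ge2$ and let $\cG$ be any graph.
\begin{enumerate}
\item If a sampled law solves the local problem, then (O2) holds. If it solves
the global problem, then (O1) holds too.
\item (O2) implies \HT, and (O1) implies \CF.
\item If a sampled law solves the global problem and $\cG$ is not strongly
connected, then \CFp{} holds.
\end{enumerate}
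\end{theorem}

\subsection{Proof of Theorem \ref{th:nec}}

1) Let $K$ be a closed ball around $(z,\dots,z)$. If $|x|_\cD$ is small, then by
\eqref{eq:est} all samples lie in the region where $\psi=\phi$. Since $\phi$
vanishes on $\cD$ and is Lipschitz on bounded sets, $|u|$ is at most a constant
times $|X|_\cD$. This gives (O2). The claim on (O1) is immediate.

2) Let $\pi$ be a bounded solution of \eqref{eq:adj} with $g^\top\pi=0$. Start
agent $2$ at $z+\varepsilon\pi(0)$ and the others at $z$, and apply the inputs
given by (O2), which are $O(\varepsilon)$. On a fixed interval $[0,T]$, the
errors $e_i=x_i-Z(z,t)$ are $O(\varepsilon)$ and satisfy
$\dot e_i=Ae_i+gu_i+O(\varepsilon^2)$, with $A$ and $g$ evaluated at $Z(z,t)$.
Thus $\frac{d}{dt}\pi^\top e_i=O(\varepsilon^2)$, and
\[
\varepsilon|\pi(0)|^2+O(\varepsilon^2)=\pi(T)^\top\big(x_2(T)-x_1(T)\big)
\le\sqrt2\,k\,e^{-\lambda T}\varepsilon\,|\pi(0)|\,|\pi(T)| .
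\]
Divide by $\varepsilon$, let $\varepsilon\to0$ and then $T\to\infty$. This gives
$\pi(0)=0$.

Next, given two nonempty closed control-invariant sets, start agent $1$ in one
and agent $2$ in the other. By (O1) these agents can be given a common limit
point, which lies in both sets.

3) There is a nonempty proper set $I$ of agents that read no agent outside $I$.
Start those in $I$ at $z$ and the others at $y$. The agents in $I$ move as they
would from the initial state $(z,\dots,z)$, that is, along $Z(z,t)$. The others
converge to this trajectory. Hence $\omega(z)\subset\overline{\cR(y)}$ for all
$y$ and $z$. \hfill$\Box$

\section{Sufficient conditions}\label{sec:suf}

\subsection{Tracking and local exponential synchronization}

In this subsection \HT{} is assumed. Given a compact set $K$ that is forward
invariant for the free flow, take $P$ and $\rho$ from
Proposition~\ref{prop:cmf} and set
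\[
W(z,y)=\sqrt{(y-z)^\top P(z)(y-z)},\qquad
\kappa_0(z,y)=-\rho\,g(z)^\top P(z)(y-z).
\]

\begin{lemma}\label{lem:track}
There are $r_0,\lambda,c>0$ with the following property. As long as $z\in K$ and
$W(z,y)\le r_0$, we have $|\kappa_0(z,y)|\le\bar u/2$, and the solutions of
$\dot z=f(z)+d(t)$, $\dot y=f(y)+g(y)\kappa_0(z,y)$ satisfy almost everywhere
\begin{equation}\label{eq:iss}
\dot W\le-2\lambda W+c|d| .
\end{equation}
\end{lemma}

\begin{proof}
With $e=y-z$ we have $\dot e=(A-\rho gg^\top P)e-d+O(|e|^2)$, uniformly in
$z\in K$. Therefore
\[
\tfrac{d}{dt}W^2=e^\top(L_fP-2\rho Pgg^\top P)e+O(|e|^3)+O(|e|\,|d|),
\]
and \eqref{eq:iss} follows from \eqref{eq:ric} when $r_0$ is small.
\end{proof}

This local estimate has two global consequences.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item There are $r_1,k_0>0$ such that, for every closed control-invariant set
$\cS$ and every $z\in K$ with $\dist(z,\cS)\le r_1$,
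\[
\dist(Z(z,t),\cS)\le k_0e^{-2\lambda t}\dist(z,\cS)\qquad\forall t\ge0 .
\]
\item If $z\in K\cap\overline{\cR(y)}$, then some admissible input drives the
solution from $y$ so that $|y(t)-Z(z,t)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Start an agent at a point of $\cS$ nearest to $z$ and apply
$\kappa_0(Z(z,t),\cdot)$. It remains in $\cS$, and \eqref{eq:iss} holds with
$d=0$.

2) Steer $y$ so that $W(z,y(\tau))\le r_0/2$ at some time $\tau$. Choose
$\varepsilon>0$ with $c\varepsilon\max_K|f|\le\lambda r_0$, put
$\tau'=\tau(1+\varepsilon)/\varepsilon$, and define
\[
\zeta(t)=\begin{cases}Z\big(z,(1+\varepsilon)(t-\tau)\big),&\tau\le t\le\tau',\\
Z(z,t),&t\ge\tau'.\end{cases}
\]
This curve is continuous and lies in $K$. It solves $\dot\zeta=f(\zeta)+d$ with
$c|d|\le\lambda r_0$, and $d=0$ after $\tau'$. Apply $\kappa_0(\zeta,y)$ from
time $\tau$ on. By \eqref{eq:iss}, $W(\zeta,y)$ stays at most $r_0/2$ and tends
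to zero.
\end{proof}

The next lemma, proved in Appendix~\ref{app:cut}, confines the problem to a
compact set.

\begin{lemma}\label{lem:cut}
There is a smooth compactly supported $\chi:\RR^n\to[0,1]$ such that
$(f,\chi g)$ satisfies \HT, and also satisfies \CF{} (resp.\ \CFp) if $(f,g)$
does.
\end{lemma}

A law $u_i$ for $(f,\chi g)$ gives the law $\chi(x_i)u_i$ for $(f,g)$, with the
same solutions. \emph{In the sufficiency proofs we therefore assume that $g$ has
compact support.} Fix $c_1>c_0$ with $\supp g\subset\{V<c_1\}$ and let
$\cX=\{V\le c_1\}$. This set and all larger sublevel sets of $V$ are
control-invariant. Whatever its input, an agent enters $\{V<c_1\}$ and stays
there, and the entry time is bounded on compact sets of initial states. From now
on $W,\kappa_0,r_0,\lambda,c$ are those associated with $K=\cX$.

\begin{theorem}[Local condition]\label{th:local}
If $\cG$ is rooted and \HT{} holds, then a smooth distributed law solves the
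local problem.
\end{theorem}

\begin{proof}
Take
\begin{equation}\label{eq:loc}
u_1=0,\qquad u_i=\kappa_0(x_{p(i)},x_i)\quad(i\ge2).
\end{equation}
Let $c'>0$ satisfy $c|g(y)\kappa_0(z,y)|\le c'W(z,y)$ on $\cX^2$, and set
\[
W_i=W(x_{p(i)},x_i),\qquad\mu=\min\{1,\lambda/c'\},\qquad
\overline W=\max_{i\ge2}\mu^iW_i .
\]
On $\cX^N$, the ratio $\overline W/|x|_\cD$ is bounded above and away from zero.
When $\overline W$ is small, \eqref{eq:iss} applies to each pair
$(x_{p(i)},x_i)$ with $d=g(x_{p(i)})u_{p(i)}$. As $p(i)<i$, this gives
$\frac{d}{dt}\mu^iW_i\le-2\lambda\mu^iW_i+\lambda\overline W$. Hence
$\frac{d}{dt}\overline W\le-\lambda\overline W$ almost everywhere.

Solutions from a compact set remain in a compact set and enter $\cX^N$ within a
bounded time. Until then, $|X|_\cD$ grows by at most a bounded factor, by
Gronwall's lemma and the invariance of $\cD$. This proves \eqref{eq:est} for
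small $|x|_\cD$. The inputs are then small, hence admissible.
\end{proof}

\begin{remark}\label{rem:zone}
The proof applies to any sampled law that reduces to \eqref{eq:loc} when $x$ and
$\hat x$ are near $\cD$. It also gives $\varepsilon_0>0$ such that a solution
which lies in $\cX^N\cap\{\overline W\le\varepsilon_0\}$ during an interval of
length $h$ satisfies $\frac{d}{dt}\overline W\le-\lambda\overline W$ from then
on.
\end{remark}

\subsection{Global exponential synchronization}

We can now state the main result.

\begin{theorem}[Global condition]\label{th:global}
Let Assumption~\ref{as:bound} hold, let $N\ge2$ and let $\cG$ be rooted. A
sampled distributed law solving the global problem exists if and only if
\begin{itemize}
\item \CMF{} and \CF{} hold, when $\cG$ is strongly connected;
\item \CMF{} and \CFp{} hold, when $\cG$ is not strongly connected.
\end{itemize}
Under the same conditions, a smooth distributed law solves the almost global
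problem. The rate $\lambda$ and the sampling bound $h$ can be chosen
independently of $N$ and $\cG$.
\end{theorem}

Necessity follows from Theorem~\ref{th:nec} and Proposition~\ref{prop:cmf}.
Sufficiency is proved in Section~\ref{sec:con}.

\begin{remark}
If $\cG$ is not rooted, there are two disjoint nonempty groups of agents, each
of which reads no agent outside itself. As in the proof of
Theorem~\ref{th:nec}, they can be made to follow any two free trajectories. The
global problem is then solvable only if $u=0$ solves it. This completes the
classification of graphs.
\end{remark}

\begin{corollary}\label{cor:two}
The following statements are equivalent.
\begin{enumerate}
\item For some $N\ge2$, the agents are open-loop synchronizable.
\item For every $N\ge2$ and every strongly connected graph, a sampled
distributed law solves the global problem.
\item \CMF{} and \CF{} hold.
\end{enumerate}
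If every $\cR(y)$ has an interior point, they are also equivalent to the
solvability of the almost global problem on one, or on every, strongly connected
graph.
\end{corollary}

\begin{proof}
In view of Theorems~\ref{th:nec} and \ref{th:global}, it remains to deduce \CF{}
from almost global solvability. Two disjoint nonempty closed control-invariant
sets $\cS,\cS'$ would have interior points. No initial state in
$\cS\times\cS'\times\RR^{n(N-2)}$ can satisfy \eqref{eq:est}, and this set would
have positive measure.
\end{proof}

Call the agent \emph{multistable} if its free flow has two disjoint nonempty
compact sets that are forward invariant and asymptotically stable.

\begin{corollary}\label{cor:mono}
If the agent is not multistable and $\cG$ is strongly connected, then the local
problem, the global problem and the almost global problem are each solvable if
and only if \CMF{} holds. This is true for every input bound $\bar u>0$.
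\end{corollary}

\begin{proof}
We show that \HT{} implies \CF. Let $\cS$ be nonempty, closed and
control-invariant. Then $\cS\cap\cB$ is nonempty, compact and forward invariant.
Apply Lemma~\ref{lem:key} with $K=\{V\le c_0+1\}$. A free trajectory starting
near $\cS\cap\cB$ stays near $\cS$ and in a set $\{V\le c_0+\varepsilon\}$ with
$\varepsilon$ small. By compactness it stays near $\cS\cap\cB$. It also enters
$\cB$ and converges to $\cS$. Thus $\cS\cap\cB$ is asymptotically stable, and
any two such sets intersect.
\end{proof}

\section{Construction of the global synchronizer}\label{sec:con}

We assume \HT{} and \CF, and that $g$ has compact support. The core $\cC$ of
this system is a nonempty compact subset of $\cX$.

\subsection{Two auxiliary results}

The first result, proved in Appendix~\ref{app:w}, surrounds the core by a layer
that the free flow crosses inward.

\begin{lemma}\label{lem:w}
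There are a smooth $w:\RR^n\to\RR$ and $\gamma>0$ such that $w<0$ on $\cC$,
$L_fw\le-2\gamma$ on $\cX\cap\{0\le w\le3\}$, and every free trajectory from
$\cX\cap\{w\le3\}$ converges to $\cC$.
\end{lemma}

The second turns open-loop controls into feedback. Consider
\begin{equation}\label{eq:pair}
\dot z=f(z)+d(t),\qquad\dot y=f(y)+g(y)\big[\kappa(\xi)+v\big],\qquad\xi=(z,y),
\end{equation}
where $\kappa$ is smooth and $\sup|\kappa|<\bar u$. The component $z$ is allowed
to be absent. Let $\cK$ be compact, let the target $\cT$ be open, and let the
forbidden set $\cF$ be closed. A \emph{plan} from $\xi(0)$ is a bounded
measurable $v:[0,T]\to\RR^m$ whose solution, for $d=0$, satisfies
\[
\xi(T)\in\cT,\qquad\sup_t|\kappa(\xi(t))+v(t)|<\bar u,\qquad
\xi(t)\notin\cF\ \text{ for all }t\in\supp v .
\]

\begin{lemma}\label{lem:steer}
Suppose there is a plan from every point of $\cK\setminus\cT$. Then there are
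$\delta,h,T^*>0$ and two bounded maps $v^a,v^b$ of $\xi$, with compact supports
disjoint from $\cF$ and with $\sup|\kappa+v^a|<\bar u$,
$\sup|\kappa+v^b|<\bar u$, such that the following hold whenever
$|d|\le\delta$.
\begin{itemize}
\item[(a)] If $v(t)=v^a(\xi(t_l))$ between sampling instants at most $h$ apart,
then no solution stays in $\cK\setminus\cT$ during an interval of length $T^*$.
\item[(b)] The map $v^b$ is smooth. If $v=v^b(\xi)$ then, for each fixed
solution $z(\cdot)$, the set of $y(0)$ for which $\xi(t)\in\cK\setminus\cT$ for
all $t\ge0$ is null.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:steer}. It matters that (b) holds for
\emph{every} trajectory $z(\cdot)$, because a parent may move on an attractor of
measure zero.

\subsection{The control law}

Choose $\eta\in(0,\bar u)$ with $\eta|L_gw|\le\gamma$ on $\cX$. Then
\begin{equation}\label{eq:layer}
\dot w\le-\gamma\quad\text{on }\cX\cap\{0\le w\le3\}\text{ whenever }|u|\le\eta .
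\end{equation}
Let $\kappa_1$ be $\kappa_0$ composed with a smooth saturation that is the
identity near $0$, so that $|\kappa_1|\le\eta$. Choose $r\in(0,r_0/2]$ so small
that
\begin{equation}\label{eq:r}
z\in\cX,\ W(z,y)\le2r\quad\Longrightarrow\quad
\kappa_1(z,y)=\kappa_0(z,y),\quad|w(y)-w(z)|<1 .
\end{equation}
An agent is \emph{inside} if $w<1$, \emph{in the layer} if $1\le w\le2$, and
\emph{outside} if $w>2$. We use Lemma~\ref{lem:steer} twice.

\smallskip\noindent\emph{Going to the core.} Here $z$ is absent, $\kappa=0$,
$\cK=\cX$, and
\[
\cT_c=\{w<2\},\qquad\cF_c=\{1\le w\le2\}.
\]
Since $\cC\subset\overline{\cR(y)}$, any $y$ can be steered to $\{w<0\}$. Apply
such an input only until the first time at which $w\le3$, and then apply zero.
By \eqref{eq:layer} this is a plan. We call the resulting feedback $v_c(y)$.

\smallskip\noindent\emph{Following the parent.} Here $\kappa=\kappa_1$,
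$\cK=\cX^2$, and
\[
\cT_f=\{W<r\}\cup\{w(y)<2<w(z)\},\qquad
\cF_f=\{W\le r\}\cup\{1\le w(y)\le2\}.
\]
We describe a plan by its total input $u=\kappa_1+v$.
\begin{enumerate}
\item Steer $y$ as above until the first time at which $w(y)\le3$.
\item Take $v=0$ until $w(y)\le0$, which happens by \eqref{eq:layer}. If
$w(z)>2$ at that time, then $\cT_f$ has been reached and we stop.
\item Otherwise take $u=0$. Then $w(y)\le0$ persists and, by Lemma~\ref{lem:w},
the pair has a limit point $(\bar z,\bar y)\in\cC^2$.
\item We have $\bar z\in\cC\subset\overline{\cR(\bar y)}$. By
Lemma~\ref{lem:key}, some admissible input brings $(\bar z,\bar y)$ to
$\{W<r\}$ in finite time, and the second component stays in
$\cC\subset\{w<0\}$. Start this input when the pair is so close to
$(\bar z,\bar y)$ that it also reaches $\{W<r\}$, with $w(y)<1$ throughout.
\end{enumerate}
Finally, if $W\le2r$ occurs during these steps, abandon them at the first such
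time and take $v=0$. By \eqref{eq:r} and \eqref{eq:iss}, the pair then reaches
$\{W<r\}$. On the support of $v$ we have $W\ge2r$, and either $w(y)\ge3$ or
$w(y)<1$. So this is a plan. We call the resulting feedback $v_f(z,y)$.

\smallskip
We take $\delta,h,T^*$ common to both uses of the lemma, with
$c\delta\le\lambda r$. Let $\theta:\RR\to[0,1]$ be smooth, equal to $0$ on
$(-\infty,\frac12]$ and to $1$ on $[1,\infty)$, and put $\bar w=\theta(w/2)$. If
$\cG$ is strongly connected, define
\[
\alpha_i(x)=1-\prod_{j\in\cN_i}\Big[1-\theta\big(\bar w(x_i)-\bar w(x_j)\big)\Big].
\]
Otherwise, define $\alpha_i=0$. In both cases $\alpha_i$ vanishes near $\cD$. In
the first case, when no agent is in the layer, $\alpha_i=1$ if agent $i$ is
outside and reads an agent that is inside, and $\alpha_i=0$ otherwise. The law
is
\begin{equation}\label{eq:law}
\psi_i(x,\hat x)=\alpha_i(\hat x)\,v_c(\hat x_i)
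+\big(1-\alpha_i(\hat x)\big)
\Big[\kappa_1(x_{p(i)},x_i)+v_f(\hat x_{p(i)},\hat x_i)\Big],
\end{equation}
where the square bracket is replaced by $0$ for $i=1$. For the sampled law we
use the maps $v^a$ of Lemma~\ref{lem:steer}. For the smooth law we use the maps
$v^b$ and set $\phi_i(x)=\psi_i(x,x)$.

\subsection{Proof of Theorem \ref{th:global}}

\noindent\emph{Step 1: basic properties.} Both laws are distributed. They reduce
to \eqref{eq:loc} near $\cD$, because $\cF_f$ contains the diagonal. So they
solve the local problem, by Remark~\ref{rem:zone}.

The inputs are bounded by a constant that does not depend on $h$, $N$ or $\cG$.
Agents therefore move with bounded speed near the compact supports of $v_c$ and
$v_f$. After reducing $h$, a nonzero held value of $v_c$ or $v_f$ implies that
the current state is close to the corresponding support, and in particular is
not in $\cF_c$ or $\cF_f$, respectively. Consequently, for both laws:
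\begin{itemize}
\item[(F1)] the inputs are admissible;
\item[(F2)] if agent $i$ is in the layer, then $|u_i|\le\eta$;
\item[(F3)] if $W_i\le r$, then the term $v_f$ in $u_i$ is zero.
\end{itemize}

\smallskip\noindent\emph{Step 2: calm intervals.} Consider only times after all
agents have entered $\cX$. By (F2) and \eqref{eq:layer}, each agent is in the
layer during at most one time interval, of length at most $1/\gamma$, and is
inside ever after.

If $\cG$ is not strongly connected, then \CFp{} holds and the root is free. It
converges to $\cC$, so it gets inside and stays there. By compactness of $\cX$,
this takes a bounded time. In this case we consider only later times.

Call an interval \emph{calm} if no agent is in the layer during it. No agent
changes sides during a calm interval. After its first $h$ time units are
discarded, it is of one of two types.
\begin{itemize}
\item[I.] Some agent $i$ is outside and has $\alpha_i=1$ throughout, so that it
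applies $v_c$.
\item[II.] All $\alpha_i$ are zero, and either all agents are outside or the
root is inside.
\end{itemize}
Indeed, if $\cG$ is strongly connected and both sides are occupied, then some
outside agent reads an inside agent, which gives type I. All other cases give
type II.

\smallskip\noindent\emph{Step 3: the sampled law.} By
Lemma~\ref{lem:steer}(a), an interval of type I is shorter than $T^*$. For type
II we claim the following. For each $i$ and $\varepsilon>0$ there is a delay,
independent of the solution, after which and until the end of the interval:
\begin{center}
$|u_i|\le\varepsilon$,\quad $W_i\le\varepsilon$ (if $i\ge2$),\quad and agent $i$
is on the same side as the root.
\end{center}
This is clear for $i=1$, since $u_1=0$. Let $i\ge2$ and suppose the claim holds
for $p(i)$. After a bounded delay, $d=g(x_{p(i)})u_{p(i)}$ satisfies
$|d|\le\delta$ and the parent is on the side of the root. Then
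$w(x_i)<2<w(x_{p(i)})$ is impossible, because either agent $i$ is outside or its
parent is inside. Lemma~\ref{lem:steer}(a) therefore gives $W_i<r$ within a
further time $T^*$.

By (F3), \eqref{eq:r}, \eqref{eq:iss} and $c\delta\le\lambda r$, the inequality
$W_i\le r$ persists, with $u_i=\kappa_0(x_{p(i)},x_i)$ and
$\dot W_i\le-2\lambda W_i+c|d|$. Since $|d|$ becomes arbitrarily small after a
bounded delay, so do $W_i$ and $u_i$. By \eqref{eq:r}, agent $i$ is on the side
of its parent. The claim follows by induction.

Now let $K$ be a compact set of initial states. The times that are not calm form
at most $N$ intervals of length at most $1/\gamma$. Hence a calm interval of any
prescribed length is completed before a time that is uniform over $K$. If this
length is large enough, the interval is of type II and, by the claim,
$\overline W\le\varepsilon_0$ during its last $h$ time units. All solutions from
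$K$ stay in a compact set, so Remark~\ref{rem:zone} gives
$|X(x,t)|_\cD\le k'e^{-\lambda t}$ for all $x\in K$. This implies \eqref{eq:est}
when $|x|_\cD\ge r_K$. The local estimate covers the other initial states.
Neither $\lambda$ nor $h$ depends on $N$ or $\cG$.

\smallskip\noindent\emph{Step 4: the smooth law.} Every solution ends with an
infinite calm interval. Let $E_1$ be the set of $x\in\cX^N$ having a component
whose solution under $u=v_c$ never meets $\cT_c$. It is null by
Lemma~\ref{lem:steer}(b).

For $i\ge2$, let $E_i$ be the set of $x\in\cX^N$ whose solution under the law
\eqref{eq:law}, with all $\alpha_j$ replaced by $0$, satisfies
\[
|g(x_{p(i)})u_{p(i)}|\le\delta\quad\text{and}\quad(x_{p(i)},x_i)\notin\cT_f
\qquad\forall t\ge0 .
\]
This set is closed. Under that law, the trajectory of $p(i)$ does not depend on
$x_i(0)$. So $E_i$ is null, by Lemma~\ref{lem:steer}(b) and Fubini's theorem.

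The time-$t$ maps of the true closed loop are diffeomorphisms onto their images.
Hence almost every solution avoids $E_1\cup\dots\cup E_N$ at all integer times.
For such a solution, the final calm interval is not of type I, because $E_1$ is
avoided. The induction of Step 3 then applies with finite, but no longer
uniform, delays: avoiding $E_i$ forces the pair $(x_{p(i)},x_i)$ to meet $\cT_f$
after $|d|\le\delta$ has become permanent. Thus $\overline W\to0$.

Therefore almost every solution enters the open set
$\{\overline W<\varepsilon_0,\ V(x_i)<c_1\ \forall i\}$, which is forward
invariant. The initial states with this property form an open set, and the entry
time is bounded on its compact subsets. Estimate \eqref{eq:est} follows on these
subsets as in Step 3. \hfill$\Box$

\subsection{Illustrative examples}

\begin{example}[All cases occur]
Let $n=m=1$ and $f(z)=z-z^3$. By Remark~\ref{rem:ht}, \HT{} holds if and only if
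$g(0)\ne0$. Take first $\bar u=\infty$.
\begin{itemize}
\item For $g=1-z^2$, the points $\pm1$ are control-invariant. Synchronization is
possible locally, but not globally.
\item For $g=1-z$, we have $\cC=\{1\}$. Global synchronization is possible
exactly on strongly connected graphs.
\item For $g=1$, it is possible on all rooted graphs.
\end{itemize}
In the last case the exact input bound is $\bar u>2/(3\sqrt3)$. Above this value
$\cC\supset[-1,1]$, so \CFp{} holds. Otherwise the half-lines
$\{\pm z\ge1/\sqrt3\}$ are control-invariant.
\end{example}

\begin{example}[Discontinuities are needed]\label{ex:circle}
Let $n=2$, let $J$ be the rotation by a right angle, let $e_1=(1,0)^\top$, and
take
\[
f(z)=(1-|z|^2)z+Jz,\qquad g(z)=Jz+(1-|z|^2)e_1 .
\]
At the origin, the pair $(I+J,e_1)$ is controllable. On the unit circle, a
solution of \eqref{eq:adj} with $g^\top\pi=0$ has the form $\pi=az$ with
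$\dot a=2a$. So \HT{} holds by Remark~\ref{rem:ht}. The circle is
control-invariant, and small inputs steer every state toward it. Hence it is the
core. The global problem is therefore solvable on every strongly connected
graph, with arbitrarily small inputs.

No controller whose solutions depend continuously on the initial state can do
this, even a dynamic or time-varying one. Identify $\RR^2$ with $\mathbb C$, and
start agent $2$ at a point $s$ of the circle and the others at $1$. For each
$t$, the map $s\mapsto x_2(t)/x_1(t)$ has degree one, so it takes the value
$-1$. This contradicts \eqref{eq:est}.
\end{example}

\begin{example}[Lorenz agents]
For positive $a,b,\beta$ and $\bar u=\infty$, consider
\[
\dot z_1=a(z_2-z_1)+u,\qquad
\dot z_2=z_1(b-z_3)-z_2+(2+\sin z_1)u,\qquad
\dot z_3=z_1z_2-\beta z_3 .
\]
In \cite{CAA}, these agents are synchronized numerically from nearby initial
states with a learned feedback. Assumption~\ref{as:bound} holds with
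$V=z_1^2+z_2^2+(z_3-a-b)^2$. With $\zeta=z_2-2z_1+\cos z_1$, the equations for
$(\zeta,z_3)$ do not contain $u$. Their Jacobian with respect to $(\zeta,z_3)$
is
\[
\begin{bmatrix}-1-a(2+\sin z_1)&-z_1\\z_1&-\beta\end{bmatrix},
\]
whose symmetric part is uniformly negative definite. Hence every nonzero adjoint
solution with $g^\top\pi=0$ grows exponentially, and \HT{} holds. Making $z_1$
copy the first component of a free trajectory gives convergence to that
trajectory, so \CFp{} holds. The global problem is thus solvable on every rooted
graph.
\end{example}

\begin{example}[Assumption \ref{as:bound} cannot be deleted]\label{ex:unb}
Let $\bar u=\infty$ and
\[
\dot z_1=\sqrt{1+z_1^2}+\tfrac12\sin z_2,\qquad\dot z_2=1+u .
\]
Property \HT{} holds by the rank test of Remark~\ref{rem:ht}. Property \CF{}
holds because every state can reach all states with a larger first component.
However, if the first components of two agents are at least $1$ and differ by
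$\Delta\ge2$, then $\dot\Delta\ge\Delta/\sqrt2-1>0$ for all inputs. These agents
never synchronize.
\end{example}

\section{Conclusion}

For agents with ultimately bounded free motion, global exponential
synchronizability is decided by one agent and by the connectivity type of the
graph. A control matrix function is the exact local condition. The only further
obstacle on a strongly connected graph is a pair of disjoint closed
control-invariant sets, and this requires multistability. Two questions are not
answered here: what replaces confluence when the free motion is unbounded, and
when the spanning tree can be replaced by a law that treats all neighbors alike.

\appendices

\section{Proof of Proposition \ref{prop:cmf}}\label{app:cmf}

For a $C^1$ symmetric positive definite $P$ and a solution $\pi$ of
\eqref{eq:adj}, differentiation along the free flow gives
\begin{equation}\label{eq:dual}
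\tfrac{d}{dt}\,\pi^\top P^{-1}\pi=-v^\top(L_fP)\,v,\qquad v=P^{-1}\pi .
\end{equation}
Assume \CMF, and take a compact forward invariant $K$ containing $z$. If
$g^\top\pi=0$, then $v^\top Pg=0$. By compactness, the right side of
\eqref{eq:dual} is at least $\varepsilon\,\pi^\top P^{-1}\pi$ for some
$\varepsilon>0$. A nonzero $\pi$ is therefore unbounded, and \HT{} holds.

Conversely, assume \HT{} and fix $K$. We claim that there is $T>0$ such that all
solutions of \eqref{eq:adj} with $z\in K$ satisfy
\begin{equation}\label{eq:obs}
|\pi(0)|^2\le\tfrac12|\pi(T)|^2+T\int_0^T|g^\top\pi|^2\,dt .
\end{equation}
If not, for each integer $l\ge1$ there is a solution $\pi_l$, along a trajectory
in $K$, with $|\pi_l(0)|=1$, $|\pi_l(l)|^2<2$ and
$\int_0^l|g^\top\pi_l|^2<1/l$. Let $|\pi_l|$ attain its maximum $m_l\ge1$ over
$[0,l]$ at $t_l$. If $m_l$ has a bounded subsequence, pass to it and put
$s_l=0$. Otherwise put $s_l=t_l$. In that case $l-s_l\to\infty$, because
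$m_l\le\sqrt2\,e^{(l-t_l)\max_K|A|}$. In both cases the functions
$\pi_l(s_l+\cdot)/|\pi_l(s_l)|$ have norm one at $0$ and are uniformly bounded
on intervals of length tending to infinity. A subsequence converges, together
with its base trajectories, to a nonzero bounded solution with $g^\top\pi=0$.
This contradicts \HT{} and proves the claim.

With $\Phi=\frac{\partial Z}{\partial z}(z,t)$ and $g$ evaluated at $Z(z,t)$,
define
\[
P(z)^{-1}=\int_0^T\Phi^{-1}\big[I+T(T-t)\,gg^\top\big]\Phi^{-\top}\,dt .
\]
This is smooth and positive definite on $\RR^n$. Along a solution of
\eqref{eq:adj},
\[
(\pi^\top P^{-1}\pi)(s)=\int_s^{s+T}\Big(|\pi|^2+T(T+s-t)|g^\top\pi|^2\Big)dt .
\]
For $z\in K$, the derivative at $s=0$ is
\[
|\pi(T)|^2-|\pi(0)|^2+T\int_0^T|g^\top\pi|^2dt-T^2|g(z)^\top\pi(0)|^2
\ \ge\ \tfrac12|\pi(T)|^2-T^2|g(z)^\top\pi(0)|^2 ,
\]
by \eqref{eq:obs}. Since $\pi(T)\ne0$ when $\pi(0)\ne0$, identity
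\eqref{eq:dual} gives \eqref{eq:ric} with $\rho=T^2$. This implies \CMF.
\hfill$\Box$

\section{Proof of Lemma \ref{lem:cut}}\label{app:cut}

Apply Lemma~\ref{lem:track} with $K=\cB$. For each $(z,y)$ in the compact,
possibly empty, set $(\cC\cap\cB)\times\cB$, some admissible input steers $y$ to
a point $y'$ with $W(z,y')<r_0$. The same input works for nearby pairs. So
finitely many inputs suffice, and all these arcs lie in a compact set. From
$y'$, the feedback $\kappa_0$ makes the agent converge to a time shift of
$Z(z,\cdot)$, while it stays in a fixed bounded neighborhood of $\cB$. Choose
$\chi=1$ on that compact set and on this neighborhood.

Every free trajectory ends in $\cB$, where $\chi g=g$. Hence $(f,\chi g)$
satisfies \HT. Let $\cC'$ be its core. Every state flows freely into $\cB$ and
can then use the inputs above. Thus
\[
\omega(z)\subset\cC'\qquad\forall z\in\cC\cap\cB ,
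\]
which shows that \CF{} is preserved. Assume \CFp. For any $z'$, pick
$z\in\omega(z')\subset\cC\cap\cB$. Then $\omega(z')$ contains $\omega(z)$, so it
meets $\cC'$. By the first part of Lemma~\ref{lem:key}, applied to
$(f,\chi g)$, the trajectory of $z'$ converges to $\cC'$. \hfill$\Box$

\section{Proof of Lemma \ref{lem:w}}\label{app:w}

Let $D=\dist(\cdot,\cC)$. Take $r_1,k_0$ from Lemma~\ref{lem:key} with $K=\cX$,
and $T>0$ with $k_0e^{-2\lambda T}\le\frac12$. The continuous function
$w_0(z)=\int_0^TD(Z(z,t))\,dt$ vanishes exactly on $\cC$. By compactness there
are $a,b>0$ such that, on $\cX$,
\[
w_0\le6a\ \Rightarrow\ D\le r_1,\qquad w_0\ge a\ \Rightarrow\ D\ge b .
\]
Take a smooth $\tilde D$ with $|\tilde D-D|\le\min\{a/T,b/8\}$ on $\cX$, and set
\[
w(z)=\frac1a\int_0^T\tilde D(Z(z,t))\,dt-2 .
\]
Then $|a(w+2)-w_0|\le a$ on $\cX$, so $w\le-1$ on $\cC$. If $z\in\cX$ and
$w(z)\le3$, then $D(z)\le r_1$, and the trajectory converges to $\cC$ by
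Lemma~\ref{lem:key}. If moreover $w(z)\ge0$, then $D(z)\ge b$ and
\[
aL_fw(z)=\tilde D(Z(z,T))-\tilde D(z)\le-\tfrac12D(z)+\tfrac b4\le-\tfrac b4 .
\]
So $\gamma=b/(8a)$ is suitable. \hfill$\Box$

\section{Proof of Lemma \ref{lem:steer}}\label{app:steer}

\noindent\emph{Tubes.} Extend a plan by zero and mollify it slightly. Its
solution changes uniformly little and its support grows little, so it remains a
plan. We may thus assume that plans are continuous.

Let $\bar\xi$ be the solution of a plan $v$ on $[0,T]$. Let $L$ be a Lipschitz
constant in $\xi$ of the right side of \eqref{eq:pair}, valid on a ball
containing the unit neighborhood of $\bar\xi$ and for all values of $v$. Let
$B(t)$ be the closed ball with center $\bar\xi(t)$ and radius
$\varepsilon e^{(L+1)t}$. For small $\varepsilon$, these radii are less than
one, $B(T)\subset\cT$, the ball $B(t)$ misses $\cF$ for $t\in\supp v$, and
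$|\kappa+v(t)|$ is bounded on $B(t)$ by a constant less than $\bar u$.

Select finitely many plans, indexed by $j$, such that the interiors of the balls
$B_j(0)$ cover $\cK\setminus\cT$. The set
\[
\Gamma=\bigcup_j\ \bigcup_{t\in\supp v_j}B_j(t)
\]
is compact and disjoint from $\cF$.

\smallskip\noindent\emph{(a)} Given $\xi$, select the lexicographically largest
pair $(j,t)$ with $\xi\in B_j(t)$ and put $v^a(\xi)=v_j(t)$. If there is no such
pair, put $v^a(\xi)=0$. Then $\supp v^a\subset\Gamma$ and
$\sup|\kappa+v^a|<\bar u$.

Suppose a solution starts in $B_j(t)$ and the value $v_j(t)$ is held for a time
$s\le\min\{h,T_j-t\}$. By Gronwall's lemma, its distance to $\bar\xi_j(t+s)$ is
at most
\[
e^{L_js}\Big(\varepsilon_je^{(L_j+1)t}+s\big(\delta+\varpi(h)\big)\Big),
\]
where $\varpi(h)\to0$ as $h\to0$, by uniform continuity of the $v_j$. Choose
$\delta$ and $h\le1$ with $\delta+\varpi(h)\le\min_j\varepsilon_j$. Since
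$1+s\le e^s$, the solution then lies in $B_j(t+s)$.

Consequently, as long as the solution stays in $\cK\setminus\cT$, the index $j$
selected at successive samples does not decrease. While $j$ is constant, the
selected $t$ increases by at least the elapsed time. As $B_j(T_j)\subset\cT$,
each $j$ is used for a time less than $T_j$. So $T^*=\sum_jT_j+3$ is suitable.

\smallskip\noindent\emph{(b)} Write $F(\xi)=f(y)+g(y)\kappa(\xi)$. Let
$\beta_j\ge0$ be smooth and positive exactly on the interior of $B_j(0)$. Solve
by characteristics
\[
\frac{\partial\nu_j}{\partial t}+\frac{\partial\nu_j}{\partial z}f(z)
+\dv_y\!\big(\nu_j\,[F+g(y)v_j(t)]\big)=0,\qquad\nu_j(0,\cdot)=\beta_j .
\]
The function $\nu_j(t,\cdot)$ is smooth, nonnegative and supported in $B_j(t)$,
and its derivatives in $\xi$ are continuous in $(t,\xi)$. Define the smooth
compactly supported functions
\[
\nu=\sum_j\int_0^{T_j}\nu_j(t,\cdot)\,dt,\qquad
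\sigma=\sum_j\int_0^{T_j}v_j(t)\,\nu_j(t,\cdot)\,dt .
\]
Integrate the equations in $t$ and add them. As $\nu_j(T_j,\cdot)$ is supported
in $\cT$, we get
\begin{equation}\label{eq:dens}
\frac{\partial\nu}{\partial z}f(z)+\dv_y(\nu F+g\sigma)=\sum_j\beta_j>0
\quad\text{on }\cK\setminus\cT .
\end{equation}
Also $\nu>0$ on this compact set. Put $v^b=\vartheta\sigma/\nu$, where
$\vartheta$ is smooth, takes values in $[0,1]$, equals $1$ near
$\cK\setminus\cT$ and has compact support in $\{\nu>0\}$. Then $v^b$ is smooth
and supported in $\Gamma$. The value $v^b(\xi)$ is an average of $0$ and of
values $v_j(t)$ with $\xi\in B_j(t)$. Hence $\sup|\kappa+v^b|<\bar u$.

By \eqref{eq:dens} and compactness, we can reduce $\delta$ and find $a>0$ such
that
\[
\frac{\partial\nu}{\partial z}\big(f(z)+d\big)+\dv_y\!\big(\nu\,[F+gv^b]\big)
\ge a\nu\quad\text{on }\cK\setminus\cT,\ \text{for all }|d|\le\delta .
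\]
Fix $z(\cdot)$. Let $Y_t$ be the flow of the $y$ equation, and let $E$ be the
compact set of $y$ with $(z(t),Y_t(y))\in\cK\setminus\cT$ for all $t\ge0$. For
$y\in E$, Liouville's formula and the last inequality show that
$e^{-at}\,\nu(z(t),Y_t(y))\det\frac{\partial Y_t}{\partial y}(y)$ is
nondecreasing in $t$. Therefore
\[
e^{at}\int_E\nu(z(0),y)\,dy\le\int_{Y_t(E)}\nu(z(t),y)\,dy
\le\sup_z\int_{\RR^n}\nu(z,y)\,dy<\infty
\]
for all $t\ge0$. Since $\nu(z(0),\cdot)>0$ on $E$, the set $E$ is null.
\hfill$\Box$

\end{document}
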